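# A nonperturbative scaling law for topological phase transitions in interacting and periodically driven systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The curvature function that integrates to a topological invariant is expected to diverge at a topological phase transition, with exponents obeying $\gamma=D\nu$. This expectation rests on a Lorentzian ansatz. We replace the ansatz by locality and positivity of the spectral function, which hold in the thermodynamic limit at any interaction strength. We prove that the Green's function curvature never exceeds a constant times $(v/\Delta)^D$, where $v$ is a microscopic velocity and $\Delta$ is the gap to the nearest pole or zero. It diverges at every continuous transition whose gap closes on a set of measure zero. If the gap closes linearly at isolated momenta and the transition has a single energy scale, then $\gamma=D\nu$, whatever the anomalous dimension of the fermions. Combined with known constructive estimates, the method gives $\gamma=2$, $\nu=1$ and the shape of the peak in the weakly coupled Haldane–Hubbard model, to all orders in the interaction.

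## Introduction

At a topological phase transition (TPT), an integer $\mathcal C$ changes as a parameter $M$ crosses a critical value $M_c$. There is usually no local order parameter, so critical exponents must be attached to another object. Molignini, Chitra and Chen [1], building on Refs. [2–5], use the curvature function $F$ whose integral is $\mathcal C$. They propose that $F$ develops a Lorentzian peak of height $|M-M_c|^{-\gamma}$ and width $|M-M_c|^{\nu}$. Conservation of $\mathcal C$ then gives $\gamma=D\nu$ in $D$ dimensions. For interacting systems their evidence is a one-loop calculation [4] and exact diagonalization of finite clusters [5]. They leave open the effect of higher loops and the place of first-order transitions.

Later studies have treated multicritical points [6] and other geometric observables [7], through scaling arguments or in particular models. Rigorous results exist for the propagator and the conductivity of the weakly interacting Haldane model [8–10]. To our knowledge, neither the divergence of $F$ nor the scaling law has been derived for general interacting systems.

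The obstacle is that $F$ is built from $G^{-1}\partial G$, where $G$ is the Green's function. Near a critical point $G$ may diverge, vanish, or scale anomalously, and estimating the two factors separately loses powers of the gap. We instead bound $\partial G$ relative to the spectral weight of $G$ itself.

The idea comes from the theory of passive systems. With a strict light cone, the imaginary part of a response function has a definite sign in a tube of complex frequencies and momenta [11,12]. Causality is also known to restrict dispersion relations [13]. On a lattice the cone has tails, and analyticity in a tube was obtained from the Lieb–Robinson bound in Ref. [14]. We show that for lattice fermions the definite sign also survives exactly, and we use it to control $F$.

We first state the results and prove them. We then apply them to noninteracting, driven, weakly interacting and strongly interacting systems.

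## Curvature functions, critical exponents, and scaling laws

Consider fermions $\psi_{x\alpha}$, with $x\in\mathbb Z^D$ and $\alpha=1,\dots,N$, possibly coupled to spins. The Hamiltonian is translation invariant, with bounded, finite-range terms that are even in the fermions. The state is stationary and translation invariant. Define
$$[g_x(t)]_{\alpha\beta}=\langle\{\psi_{x\alpha}(t),\psi^\dagger_{0\beta}\}\rangle,\qquad g(t,k)=\sum_x e^{-ik\cdot x}g_x(t).$$
We use only two properties of $g$.

**(P)** For real $k$, $g(t,k)=\int e^{-iEt}A_k(dE)$, where $A_k$ is a positive matrix measure with $A_k(\mathbb R)=1$.

**(L)** There are constants $a,u,B>0$ such that $\|\partial_t^n g_x(t)\|\le Be^{u|t|-a|x|}$ for $n=0,1,2$.

Property (P) follows from $\langle\{O,O^\dagger\}\rangle\ge0$ and Bochner's theorem. Property (L) is the Lieb–Robinson bound on anticommutators of odd local operators [15], applied to $\psi_x$ and its first two time derivatives. Below, $c$ and $C$ are positive constants that depend only on $D,N,a,u,B$ and on constants in the hypotheses. We write $X\asymp Y$ for $cY\le X\le CY$.

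With $\operatorname{Im}X=(X-X^\dagger)/2i$, set
$$G(z,k)=\int\frac{A_k(dE)}{z-E},\qquad W=-\frac{\operatorname{Im}G}{\operatorname{Im}z}=\int\frac{A_k(dE)}{|z-E|^2}.\tag{1}$$
Since $W>0$, $G$ is invertible for nonreal $z$. The Nevanlinna representation of $G^{-1}$ reads
$$\tilde W=\frac{\operatorname{Im}G^{-1}}{\operatorname{Im}z}=1+\int\frac{\Sigma_k(dE)}{|z-E|^2},\tag{2}$$
where $\Sigma_k\ge0$ is the spectral measure of the self-energy. Let $\Delta_k$ be the distance from $0$ to $\operatorname{supp}A_k\cup\operatorname{supp}\Sigma_k$. This is the gap to the nearest pole, zero or continuum of $G$. We call the system *gapped* if $\inf_k\Delta_k>0$.

Let $\theta=G^{-1}dG$ at $z=i\omega$, and let $b_{2n+1}=\frac{n!}{(2n+1)!}\left(\frac{i}{2\pi}\right)^{n+1}$. For even $D$, the curvature function is defined by
$$b_{D+1}\operatorname{tr}\theta^{D+1}=\mathcal F(\omega,k)\,d\omega\,d^Dk,\qquad F(k)=\int\mathcal F(\omega,k)\,d\omega .\tag{3}$$
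For odd $D$ we assume a chiral symmetry $SG(z,k)S=-G(-z,k)$, with $S=S^\dagger=S^{-1}$, and set
$$\tfrac12 b_D\operatorname{tr}S\theta^D\big|_{\omega=0}=F(k)\,d^Dk.\tag{4}$$
In a gapped system, $\mathcal C=\int F\,d^Dk$ is the usual integer Green's function invariant [16,17].

**Theorem 1 (bound).** *There is a velocity $v$, depending only on $D,a,u,B$, such that in every gapped system*
$$|F(k)|\le C_DN\,(v/\Delta_k)^D .\tag{5}$$
*For even $D$ and $\omega\neq0$, with or without a gap,*
$$|\mathcal F(\omega,k)|\le C_DNv^D(\omega^2+\Delta_k^2)^{-(D+1)/2}.\tag{6}$$
*Here $C_D$ depends only on $D$.*

To describe a TPT, label the systems at $M=M_c\pm\delta$ by $\pm$. We assume that both are gapped for small $\delta>0$, with fixed invariants $\mathcal C_+\ne\mathcal C_-$, and that (L) holds uniformly in $\delta$. Put
$$f=F_+-F_-,\qquad \Delta=\inf_{k,\pm}\Delta_k^\pm .$$
The difference $f$ removes the common background. When the peak flips sign, as in Ref. [1], $f$ is twice the peak.

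The Fourier coefficients $\tilde f(R)$ form the correlation function of Ref. [1]. We define the height and the correlation length without assuming a line shape:
$$F_{\max}=\max_k|f(k)|,\qquad \xi^2=\frac{\sum_R|R|^2|\tilde f(R)|^2}{\sum_R|\tilde f(R)|^2}.\tag{7}$$
When the exponents exist, they are given by $F_{\max}\sim\delta^{-\gamma}$ and $\xi\sim\delta^{-\nu}$.

We call the transition *continuous* if $g_x^+(t)-g_x^-(t)\to0$ as $\delta\to0$, for all $x$ and $t$. This holds if the Hamiltonian is continuous in $M$ and no local expectation value jumps at $M_c$. Let $\mathcal K$ be the closed set of momenta where the gap closes. Precisely, $k\notin\mathcal K$ if $\Delta^\pm_{k'}$ has a positive lower bound for all $k'$ near $k$ and all small $\delta$.

**Theorem 2 (divergence).** *At a continuous TPT, $\mathcal K$ is nonempty, and $\int_O f\to\mathcal C_+-\mathcal C_-$ for every open set $O\supset\mathcal K$. If $\mathcal K$ has measure zero, then $F_{\max}\to\infty$. For even $D$, $\sup|\mathcal F_+-\mathcal F_-|\to\infty$ with no condition on $\mathcal K$.*

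The scaling law involves a second energy scale, above which the two phases look alike. For $V>0$, write $\|X\|_V=\|V^{-1/2}XV^{-1/2}\|$. Define
$$\epsilon(\omega)=\frac1\omega\sup_k\|G_+(i\omega,k)-G_-(i\omega,k)\|_{W_-},\qquad \Lambda=\inf\{\Lambda'>0:\ \epsilon(\omega)\le\epsilon_0\ \text{for all }\omega\ge\Lambda'\}.\tag{8}$$
We will see that $\Lambda\to0$ at every continuous transition.

**Theorem 3 (scaling law).** *Let $q(k)$ be the distance from $k$ to a fixed finite set. Suppose that the gap closes no faster than linearly,*
$$\Delta^\pm_k\ge c_0\,q(k).\tag{9}$$
*There is $\epsilon_0>0$, independent of $\delta$, such that*
$$c\,\Lambda^{-D}\le F_{\max}\le C\,\Delta^{-D}.\tag{10}$$
*If the transition has a single scale, meaning that $\Delta\to0$ and $\Lambda\le C\Delta$, then*
$$\xi\asymp\Delta^{-1},\qquad F_{\max}\asymp\xi^D .\tag{11}$$
*In particular, $\gamma=D\nu$.*

The hypotheses concern only the spectrum and the values of $G$. They involve no derivatives, scaling form or quasiparticles. When $G$ does have a scaling limit, the whole peak is determined.

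**Theorem 4 (shape).** *Let $D$ be even, and consider a sequence of systems with scales $m\to0$ and uniform constants in (L). Suppose that $A_k$ has no weight in $(-cm,cm)$. Suppose also that, for some invertible matrices $T=T(m)$,*
$$T^\dagger G(im\omega,k_0+mp)\,T\to G_*(\omega,p)$$
*locally uniformly on $\mathbb R^{1+D}$, with $G_*$ invertible. Then $m^DF(k_0+mp)$ converges locally uniformly to the curvature function of $G_*$.*

## The light-cone approach

We repeatedly use the following form of the Cauchy–Schwarz inequality. If $\mu$ is a positive matrix measure and $|\varphi|\le w$, then
$$\int w\,d\mu\le V\quad\Longrightarrow\quad\Big\|\int\varphi\,d\mu\Big\|_V\le1.\tag{12}$$
For example, $\|\partial_zG\|_W\le1$. The main step is the corresponding estimate in momentum.

**Lemma 1.** *For real $k$, $\eta=\operatorname{Im}z\ne0$ and any real unit vector $e$,*
$$\|\partial_eG\|_W\le v,\qquad\|\partial_e^2G\|_W\le C(1+|\eta|^{-1}).\tag{13}$$

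*Proof.* Since $G(\bar z,k)=G(z,k)^\dagger$, we may take $\eta>0$.

*Step 1: analyticity.* By (P), $\|g_x(t)\|\le1$. Put $v_0=u/a$. Use this bound for $|x|\le v_0t$, and use (L) for $|x|>v_0t$. This gives
$$\|g(t,k)\|\le C(1+t)^De^{v_0|\operatorname{Im}k|t}\qquad(t\ge0,\ |\operatorname{Im}k|\le a/2).$$
Hence $G=-i\int_0^\infty e^{izt}g(t,k)\,dt$ is analytic for $\eta>v_0|\operatorname{Im}k|$ and $|\operatorname{Im}k|<a/2$. It is bounded on the part of this domain where $\eta-v_0|\operatorname{Im}k|\ge\varepsilon>0$.

*Step 2: large $\eta$.* By (L), the second moment of $A_k$ is at most a constant $J^2$. Jensen's inequality gives, for real $k$,
$$W\ge(|z|+J)^{-2}.\tag{14}$$
Let $\eta\ge\eta_0=2u$. The momentum derivatives of $g$ vanish at $t=0$, so two integrations by parts in $t$ give
$$\|\partial_e^nG\|\le C|z|^{-2}\qquad(n=1,2,\ |\operatorname{Im}k|\le a/2).$$
With Eq. (14), this proves Eq. (13) for $\eta\ge\eta_0$.

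In the same range, $-\operatorname{Im}G=\eta W\ge c|z|^{-2}$ at real $k$. There is therefore $\kappa_0\in(0,a/2)$ such that
$$-\operatorname{Im}G(z,k+i\kappa e)\ge0\qquad(\eta\ge\eta_0,\ |\kappa|\le\kappa_0).\tag{15}$$

*Step 3: positivity in a tube.* Let $\lambda_0=\min(\kappa_0/\eta_0,1/v_0)$. For real $k$, real $\lambda$ with $|\lambda|<\lambda_0$, and $\varepsilon>0$, consider
$$z\mapsto G(z+i\varepsilon,\ k+\lambda ze),\qquad 0\le\operatorname{Im}z\le\eta_0 .$$
This function is bounded and analytic by Step 1. Its imaginary part is nonpositive on the lower edge of the strip, where the momentum is real. It is nonpositive on the upper edge by Eq. (15).

Apply the maximum principle for bounded harmonic functions on a strip to its expectation value in any vector. The imaginary part is then nonpositive throughout the strip. Let $\varepsilon\to0$. Since $k$ and $\lambda$ are arbitrary,
$$-\operatorname{Im}G(z,k+we)\ge0\qquad(0<\eta\le\eta_0,\ |\operatorname{Im}w|<\lambda_0\eta).\tag{16}$$

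*Step 4: derivatives.* For $r<\lambda_0\eta$, put $Y(\phi)=-\operatorname{Im}G(z,k+re^{i\phi}e)\ge0$. The Taylor series in $w$ gives
$$\int_0^{2\pi}Y\,\frac{d\phi}{2\pi}=\eta W,\qquad i\,\partial_e^nG=\frac{2\,n!}{r^n}\int_0^{2\pi}e^{-in\phi}\,Y\,\frac{d\phi}{2\pi}\quad(n\ge1).$$
By Eq. (12), $\|\partial_e^nG\|_W\le2\,n!\,\eta/r^n$. Letting $r\to\lambda_0\eta$ completes the proof. ∎

Next we bound $G^{-1}$ in the dual norm
$$\rho=\|W^{1/2}G^{-1}W^{1/2}\|.$$

**Lemma 2.** *At $z=i\omega\ne0$, $\rho\le2(\omega^2+\Delta_k^2)^{-1/2}$.*

*Proof.* Let $y=z-\bar z$. Then $W=(G^\dagger-G)/y$ and $\tilde W=(G^{-1}-(G^\dagger)^{-1})/y$, so
$$G\tilde WG^\dagger=G^\dagger\tilde WG=W.\tag{17}$$
Differentiating in $z$ at fixed $\bar z$ gives
$$\partial_zW=-\frac{\partial_zG+W}{y},\qquad G(\partial_z\tilde W)G=-\frac{\partial_zG+G\tilde WG}{y}.$$
Subtract these and use $G\tilde W=W(G^\dagger)^{-1}$:
$$W(G^\dagger)^{-1}W=G(\partial_z\tilde W)G-\partial_zW.\tag{18}$$

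Put $d=(\omega^2+\Delta_k^2)^{1/2}$. Equations (1), (2) and (12) give $\|\partial_zW\|_W\le1/d$ and $\|\partial_z\tilde W\|_{\tilde W}\le1/d$. By Eq. (17), the second bound implies $\|G(\partial_z\tilde W)G\|_W\le1/d$. The $W$-norm of the left side of Eq. (18) is $\rho$. ∎

**Lemma 3.** *Suppose $\Delta_{k'}\ge\Delta_0$ for all $k'$ near $k$, with $0<\Delta_0\le1$. Then $G$ is $C^1$ near $(z,k')=(0,k)$. At $z=i\omega$, the momentum derivatives of its first derivatives have $W$-norm at most $C/\Delta_0$. At $\omega=0$ this is meant as a local Lipschitz bound.*

*Proof.* Put $r=\Delta_0/2$. The momentum difference quotients of $G$ are analytic in $z$ for $|z|<\Delta_0$. By Lemma 1 they are bounded by $v(\Delta_0-|z|)^{-2}$, and they converge for nonreal $z$. Vitali's theorem shows that they converge on the whole disc. The same theorem shows that the limit is jointly continuous. Thus $G$ is $C^1$.

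By Eq. (1) and continuity, $W(z,k')\asymp W(0,k)$ for $|z|\le r$ and $k'$ close enough to $k$. Let $Q(z)$ be a momentum difference quotient of $\partial_{k_j}G$ in this neighbourhood. Lemma 1 and polarization give $\|Q(z)\|_{W(0,k)}\le C/|\operatorname{Im}z|$.

On the circle $|z|=r$ we have $|z^2-r^2|=2r|\operatorname{Im}z|$. The maximum principle for $(z^2-r^2)Q(z)$ therefore gives $\|Q(i\omega)\|_W\le C/r$ for $|\omega|\le r$. For $|\omega|>r$, Lemma 1 applies directly. Finally, Cauchy's estimate on a disc of radius $r/2$ about $i\omega$ bounds $\partial_z\partial_{k_j}G$ in the same way. ∎

*Proof of Theorem 1.* Conjugating a component of $\theta$ gives
$$W^{1/2}(G^{-1}\partial G)W^{-1/2}=(W^{1/2}G^{-1}W^{1/2})(W^{-1/2}\partial G\,W^{-1/2}).$$
Its norm is at most $v\rho$ for a momentum derivative and at most $\rho$ for the frequency derivative. Traces are invariant under conjugation, so
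$$|\mathcal F|\le C_DNv^D\rho^{D+1}.\tag{19}$$
Lemma 2 gives Eq. (6), and integration over $\omega$ gives Eq. (5).

For odd $D$, $S$ commutes with $W(i\omega,k)$. The same estimate bounds $\operatorname{tr}S\theta^D$ by $C_DN(v\rho)^D$. We then let $\omega\to0$, using Lemma 3. ∎

Differentiating the trace in $k$ either inserts one more factor $G^{-1}\partial G$ or replaces a first derivative by a second one. In the setting of Lemma 3, $F$ is therefore locally Lipschitz, with
$$|\nabla F|\le C\Delta_0^{-D-1}.\tag{20}$$

*Proof of Theorem 2.* We have $\sum_x(1+|x|)\|g_x^\pm(t)\|\le C(1+|t|)^{D+1}$. By dominated convergence, $G_+-G_-$ and its first derivatives tend to zero for each nonreal $z$, uniformly in $k$. Equation (14) gives $\|G^{-1}\|\le\rho\,(|\omega|+J)^2$. For even $D$ it follows that $\mathcal F_+-\mathcal F_-\to0$ at every $\omega\ne0$.

By Eq. (6), the integral of $\mathcal F_+-\mathcal F_-$ over $|\omega|>\eta$ tends to zero for every $\eta>0$. The jump $\mathcal C_+-\mathcal C_-$ is thus carried by arbitrarily thin slabs $|\omega|<\eta$. This proves the last claim of the theorem.

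For $k\notin\mathcal K$ we have $f(k)\to0$. For even $D$ this follows from Eq. (6) and dominated convergence. For odd $D$, Vitali's theorem extends the convergence of $G_+-G_-$ and its derivatives to $z=0$, as in Lemma 3.

By Eq. (5), $f$ is uniformly bounded on the compact complement of $O$. Hence $\int_Of\to\mathcal C_+-\mathcal C_-$. In particular $O$ cannot be empty, and $\liminf F_{\max}\ge1/|O|$. If $\mathcal K$ has measure zero, $|O|$ can be made arbitrarily small. ∎

We can now also see that $\Lambda\to0$ at a continuous transition. The convergence above and Eq. (14) give $\epsilon(\omega)\to0$ uniformly on compact subsets of $(0,\infty)$. For large $\omega$, the bound $\|G_\pm-1/i\omega\|\le J/\omega^2$ gives $\epsilon(\omega)\le C/\omega$.

*Proof of Theorem 3.* We may assume $c_0\le1$ and $\epsilon_0\le\frac12$. The upper bound in Eq. (10) is Theorem 1. For the lower bound we show that momenta with $q>2\Lambda$ cannot account for the jump. If $\Lambda=0$, the argument applies with any positive number in its place and contradicts the boundedness of $f$. So we may take $\Lambda>0$.

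*Step 1: comparison of the two phases.* Let $q=q(k)\ge\Lambda$ and $r=\max(|\omega|,q)$. We claim that there is $\alpha>0$, depending only on $c_0$, such that at $(i\omega,k)$
$$W_+\asymp W_-,\qquad\|G_+-G_-\|_{W_-}\le C\epsilon_0^\alpha\,r.\tag{21}$$
For $|\omega|\ge q$, the second bound is the definition of $\Lambda$. The first follows by taking imaginary parts.

For $|\omega|<q$, put $W_*=W_-(iq,k)$, and consider the rectangle $|\operatorname{Re}\zeta|<c_0/2$, $|\operatorname{Im}\zeta|<3$. For $|E|\ge c_0q$ we have $|q\zeta-E|\asymp|iq-E|$ on this rectangle. Therefore $W_\pm(q\zeta,k)\asymp W_*$. By Eq. (12), also $\|G_\pm(q\zeta,k)-G_\pm(iq,k)\|_{W_*}\le Cq$.

The analytic function
$$\Psi(\zeta)=q^{-1}W_*^{-1/2}\,[G_+-G_-](q\zeta,k)\,W_*^{-1/2}$$
is thus bounded by $C$ on the rectangle. On the segment $[i,2i]$ it is bounded by $2\epsilon_0$. The two-constants theorem gives $\|\Psi\|\le C\epsilon_0^\alpha$ on $[-i,i]$, which proves Eq. (21).

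*Step 2: interpolation.* On $q\ge\Lambda$, define $G_s=G_-+s(G_+-G_-)$ for $0\le s\le1$. Lemma 2 and Eq. (9) give $\rho_-\le C/r$. For small $\epsilon_0$, Eq. (21) and a Neumann series show that $G_s$ is invertible, with
$$\|W_-^{1/2}G_s^{-1}W_-^{1/2}\|\le C/r .$$
After conjugation by $W_-^{1/2}$, the components of $\theta_s=G_s^{-1}dG_s$ are bounded by $C/r$, and $G_s^{-1}\partial_sG_s$ is bounded by $C\epsilon_0^\alpha$.

For odd $n$, the transgression formula reads
$$\operatorname{tr}\theta_+^n-\operatorname{tr}\theta_-^n=d\beta,\qquad\beta=n\int_0^1\operatorname{tr}\big(G_s^{-1}\partial_sG_s\,\theta_s^{\,n-1}\big)\,ds .$$
For $C^1$ maps it holds in the sense of distributions. For even $D$ take $n=D+1$. For odd $D$ take $n=D$, insert $S$ in the traces, and set $\omega=0$. In both cases the coefficients of $\beta$ are at most $C\epsilon_0^\alpha r^{1-n}$.

Let $\chi(k)$ equal $1$ for $q\le\Lambda$ and $0$ for $q\ge2\Lambda$, and be linear in $q$ in between. By Stokes' theorem, $\int(1-\chi)f$ is a constant multiple of $\int d\chi\wedge\beta$. The boundary terms at $\omega=\pm\infty$ vanish by the bound on $\beta$.

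Now $|d\chi|\le1/\Lambda$ on a set of volume at most $C\Lambda^D$. On that set, the coefficients of $\beta$, integrated over $\omega$ when $D$ is even, are at most $C\epsilon_0^\alpha\Lambda^{1-D}$. Hence
$$\Big|\int(1-\chi)f\,d^Dk\Big|\le C\epsilon_0^\alpha .$$
Choose $\epsilon_0$ so that the right side is at most $\frac12$. Since $|\int f|\ge1$,
$$\int_{q\le2\Lambda}|f|\,d^Dk\ge\tfrac12 .\tag{22}$$
This proves Eq. (10).

*Step 3: the correlation length.* Equations (5), (9) and (20) give
$$|f|\le C(\Delta+q)^{-D},\qquad|\nabla f|\le C(\Delta+q)^{-D-1}.$$
If $\Lambda\le C\Delta$, then Eq. (22) and Cauchy–Schwarz give $\|f\|_2^2\ge c\Delta^{-D}$. Since $\|\nabla f\|_2^2\le C\Delta^{-D-2}$, Parseval's identity yields $\xi\le C/\Delta$.

Conversely, for $\ell\ge1$, the Hölder and Hausdorff–Young inequalities give
$$\sum_{|R|\le\ell}|\tilde f(R)|^2\le C\ell^{D/3}\|f\|_{3/2}^2\le C(\ell\Delta)^{D/3}\Delta^{-D}.$$
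Take $\ell$ to be a small constant times $1/\Delta$. The left side is then at most half of the full sum, so $\xi\ge c/\Delta$. Together with Eq. (10), this proves Eq. (11). ∎

*Proof of Theorem 4.* Let $\hat G(\omega,p)$ be the rescaled Green's function, and put $\hat W=-\operatorname{Im}\hat G/\omega$. The curvature form and the relative norms are invariant under $G\mapsto T^\dagger GT$. Lemmas 1 and 2 and Eq. (19) therefore apply to $\hat G$, with constants independent of $m\le1$.

For $\omega\ne0$ we have $\|\hat W\|\le\|\hat G\|/|\omega|$. By Eqs. (1) and (13), the pure second derivatives of $\hat G$ are then locally bounded. Uniform convergence with bounded second derivatives implies convergence of first derivatives. So $\hat{\mathcal F}$ converges locally uniformly on $\omega\ne0$.

For $|\omega|\le1$, the gap in $A_k$ gives $\hat W(\omega,p)\le C\hat W(1,p)$. On compact sets of $p$ it follows that $\hat\rho\le\|\hat W\|\|\hat G^{-1}\|\le C$. For $|\omega|\ge1$, Lemma 2 gives $\hat\rho\le2/|\omega|$. Thus $|\hat{\mathcal F}|\le C(1+|\omega|)^{-D-1}$, and we may integrate the limit over $\omega$. ∎

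## Noninteracting systems

For a Bloch Hamiltonian $H(k)$, we have $G=(z-H)^{-1}$, $W=G^\dagger G$ and $\Sigma_k=0$. The first bound in Lemma 1 reduces to $\|\partial_eH\|\le v$. In two dimensions, $2\pi F$ is the Berry curvature of the filled bands, up to orientation. A Dirac cone of mass $m$ and velocity $v_F$ has $|F|=v_F^2/4\pi m^2$ at its centre, so the power of the gap in Eq. (5) is optimal.

The resolvent identity gives $\epsilon(\omega)\le s(1+s)$, where $s=\max_k\|H_+-H_-\|/\omega$. If $H$ is Lipschitz in $M$, then $\Lambda\le C\delta$, and condition (9) alone forces $\gamma\ge D$. If also $\Delta\ge c\delta$, Theorem 3 gives $\gamma=D$ and $\nu=1$. This holds for any number of bands, and the crossing need not have Dirac form or lie at a high-symmetry point.

The condition on $\mathcal K$ in Theorem 2 is needed. For $H=MH_0(k)$, with $H_0$ a Chern insulator, $\mathcal C$ changes sign at $M=0$ while $F_{\max}$ stays constant.

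## Periodically driven systems

Consider a local drive of unit period, with or without interactions. Let the state be invariant under translations and under evolution by one period. At integer times $n$,
$$g(n,k)=\int e^{-in\varphi}A_k^{\rm Fl}(d\varphi),$$
where $A_k^{\rm Fl}$ is a positive measure on the quasienergy circle. The Lieb–Robinson bound holds for $g_x(n)$ [15].

Let $A_k$ be the image of $A_k^{\rm Fl}$ under $E=\sin\varphi$. It satisfies (P). By the Jacobi–Anger expansion, its time-dependent function is $\sum_nJ_n(t)\,g_x(n)$, where $J_n$ are Bessel functions. The relations
$$|J_n(t)|\le\frac{(|t|/2)^{|n|}}{|n|!},\qquad 2J_n'=J_{n-1}-J_{n+1}$$
show that this function satisfies (L), with new constants. Theorems 1–4 therefore apply to the corresponding $G$.

Without interactions, $G=(z-\sin h_{\rm eff})^{-1}$, where the Floquet Hamiltonian $h_{\rm eff}$ has spectrum in $(-\pi,\pi)$. The matrices $h_{\rm eff}$ and $\sin h_{\rm eff}$ have the same negative spectral subspace. In two dimensions $F$ is thus the stroboscopic Berry curvature used in Ref. [1], and $\Delta_k$ measures the distance to both quasienergies $0$ and $\pi$. Invariants that depend on micromotion are not covered.

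## Weakly interacting systems

Ref. [1] asks whether the one-loop exponents survive higher orders. We answer this for the Haldane–Hubbard model, with staggered potential $M$, interaction $U$, and the chemical potential tuned as in Refs. [8,9]. We consider a point of the renormalized critical line where a single Dirac point $k_0$ is gapless.

We take two inputs from the convergent expansions of those papers. They hold for $|U|<U_0$, with $U_0$ independent of the distance to the transition.

(i) For each spin, as $(m_R,\omega,p)\to0$,
$$G(i\omega,k_0+p)=\big[i\omega Z-m_R\sigma_3+v_R(p_1\sigma_2\pm p_2\sigma_1)\big]^{-1}(1+o(1)).$$
Here $Z=\operatorname{diag}(Z_1,Z_2)$ and $v_R$ are close to their bare values [8, Sec. I].

(ii) Euclidean correlations decay exponentially at a rate of order $|m_R|$, and the renormalized mass satisfies $|m_R|\asymp|M-M_c|$ [9, Sec. 2.3.1].

Since $A_k$ is positive, decay in imaginary time implies that it has no weight in $(-c|m_R|,c|m_R|)$. Apply Theorem 4 with $m=|m_R|$ and $T=(mZ)^{1/2}$, along any sequence on which $Z$, $v_R$ and $\operatorname{sgn}m_R$ converge.

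Before rescaling, the limit is a Dirac propagator with velocity $v_R/\sqrt{Z_1Z_2}$ and mass $m_R(Z_1^{-1}+Z_2^{-1})/2$. It also has an energy shift $m_R(Z_1^{-1}-Z_2^{-1})/2$, which is smaller than the mass and so does not affect $F$. Therefore, per spin and uniformly for bounded $\xi_Rp$,
$$F(k_0+p)=\pm\operatorname{sgn}(m_R)\,\frac{\xi_R^2}{4\pi}\Big[(1+\xi_R^2p^2)^{-3/2}+o(1)\Big],\qquad\xi_R=\frac{2v_R\sqrt{Z_1Z_2}}{(Z_1+Z_2)|m_R|}.\tag{23}$$
The peak flips sign across the transition. Its height and inverse width have exponents $\gamma=2$ and $\nu=1$ for all $|U|<U_0$. The interaction enters the limiting shape only through $\xi_R$.

## Strongly interacting systems

Theorems 1–4 need no small parameter. By Eq. (17), the first bound in Lemma 1 can be written as $\|\partial_eG^{-1}\|_{\tilde W}\le v$. Since $\tilde W^{-1}$ generalizes the quasiparticle weight, this says that the renormalized velocity stays bounded however small that weight becomes.

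If the gap vanishes as $\Delta\sim\delta^{\mu}$, Theorem 1 gives $\gamma\le D\mu$ at any coupling. An anomalous dimension $\eta_\psi$ does not appear in Theorem 3. In Theorem 4 it is absorbed by the choice $T=m^{(1-\eta_\psi)/2}$.

It has long been observed that $\mathcal C$ can change through either poles or zeros of $G$ [17]. Our estimates treat the two on the same footing. They also accommodate first-order transitions, such as those found numerically in Ref. [18]. If $\Delta$ stays bounded away from zero while $\mathcal C$ changes, then $F$ stays bounded by Theorem 1, and the transition is discontinuous by Theorem 2.

This last case does occur. In Haldane's model, let a classical spin $s_x=\pm1$ set the sign of the flux in each cell, and add
$$-I\sum_{\langle xy\rangle}s_xs_y-M\sum_xs_x .$$
On a torus, take a spin configuration with $n$ broken bonds. Deleting the hoppings across the domain walls changes the fermionic ground state energy by $O(n)$. Reversing the flux in the down domains is then a complex conjugation, which leaves the energy unchanged. Restoring the hoppings changes it by $O(n)$ again and gives the uniform system.

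For large $I$, the ground state therefore has $s_x=\operatorname{sgn}M$. The invariant jumps between $-1$ and $1$, while $F_\pm$ do not depend on $\delta$.

## Conclusions and Outlook

Positivity and the Lieb–Robinson bound are enough to control the Green's function curvature in the thermodynamic limit. They give an upper bound with the optimal power of the gap, and they force a divergence at continuous transitions whose gap closes on a null set. They also yield $\gamma=D\nu$ for single-scale transitions with linear gap closing, without the Lorentzian ansatz of Ref. [1].

Three limitations remain. For higher-order crossings and nodal lines, condition (9) fails, and we obtain the bound and the divergence but not the scaling law. We have not verified the single-scale hypothesis for a specific strongly coupled critical point. Finally, the Green's function invariant can differ from the Hall conductance when $G$ has zeros [19], so our theorems do not address the flux-space curvature of fractional Chern insulators [5]. Extending the positivity argument to current correlations would be a natural next step.
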